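\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Sklyanin's reproducing kernel and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sklyanin conjectured a product formula for the reproducing kernel of his
invariant scalar product on even theta functions, and Rosengren proved
it using the action of the Sklyanin algebra. We give a short direct
proof. By the three-term addition formula, the integrand is a
$\bar\partial$-derivative away from two points of the torus. Stokes'
theorem then gives the reproducing property and the normalizing constant
together. We also recover Rosengren's biorthogonal bases by an elementary
argument.
\end{abstract}

\maketitle

\section{Introduction}

The Sklyanin algebra \cite{S1} is an elliptic deformation of the
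enveloping algebra of $\mathfrak{sl}(2)$, which arose from the
Yang--Baxter equation for the eight-vertex model. In \cite{S2}, Sklyanin
realized its analogue of the spin $N/2$ representation on a space
$\Theta_N$ of even theta functions. He found a scalar product, given by an
area integral over a torus, that makes the generators self-adjoint, and
he conjectured that its reproducing kernel is a certain product of theta
functions.

The conjecture was proved in 2004 by Rosengren \cite{Ro1}, who also
determined the normalizing constant and constructed biorthogonal bases.
His results have been applied to Baxter's $Q$-operator for higher spin
eight-vertex models \cite{T}. Related work of Spiridonov \cite{Sp}
concerns a different scalar product, given by a contour integral, and we
know of no second proof of the conjecture.

Rosengren's proof has three stages. First, the adjoints of Rains'
difference operators \cite{R} are found by shifting contours and using a
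four-term theta function identity. Next, a generalized eigenvalue equation
from \cite{Ro2} gives a difference equation for the scalar product of two
kernels. This locates its zeroes, which proves the conjecture up to a
constant since the kernels span $\Theta_N$. Finally, the constant is
expressed through a double integral, which is evaluated separately.

The purpose of this note is to replace all three stages by one
application of Stokes' theorem. Our model is the case of
$\mathrm{SU}(2)$, where the reproducing formula for polynomials of degree
at most $N$ follows from
\begin{equation}\label{model}
\frac{\partial}{\partial\bar u}
\left(\frac{1+w\bar u}{1+u\bar u}\right)^{N+1}
=(N+1)(w-u)\,\frac{(1+w\bar u)^N}{(1+u\bar u)^{N+2}}
\end{equation}
and the Cauchy--Pompeiu formula. This device is well known; it is a
simple case of the weighted integral formulas of Berndtsson and Andersson
\cite{BA}. In the elliptic case, \eqref{model} becomes an identity with a
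difference in place of the derivative. Such identities are familiar from
the calculus of elliptic divided differences, see \cite{Sc} and
\cite[Theorem 3.2.1]{M}. Our observation is that the two can be combined,
because a difference is the derivative of an integral over a segment.
The length of the segment explains the non-periodic factor $2\eta$ in
Rosengren's constant. We note that Rosengren, following an argument of
Rains, also evaluates his double integral by writing the integrand in
terms of derivatives \cite[Section 6]{Ro1}.

The paper is organized as follows. We fix notation in Section \ref{pre}
and state the results in Section \ref{res}. The complete proof of
Sklyanin's conjecture, with the constant, is in Section \ref{main}. In
Sections \ref{bio} and \ref{norm} we deduce the second main theorem of
\cite{Ro1}, on biorthogonal bases, and Section \ref{hyp} comments on the
hypergeometric identities involved. The proofs use only classical facts on
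theta functions. In particular, the Sklyanin algebra and the invariance of
the scalar product play no role.

\section{Preliminaries}\label{pre}

\subsection{Theta functions}

Our conventions agree with those of \cite{Ro1}. Fix
$\tau\in i\mathbb R_{>0}$ and put
$$p=e^{2\pi i\tau},\qquad \omega=\frac{1+\tau}2,\qquad
\Lambda=\mathbb Z+\tau\mathbb Z.$$
With $(a_1,\dots,a_n;p)_\infty=\prod_{k=1}^n\prod_{j\geq0}(1-a_kp^j)$,
we use the two Jacobi theta functions
\begin{align*}
\theta(z)&=ip^{1/8}e^{-\pi iz}(p,e^{2\pi iz},pe^{-2\pi iz};p)_\infty,\\
\theta_3(z)&=p^{1/8}e^{\pi iz}\,\theta(z+\omega)
=(p,-p^{1/2}e^{2\pi iz},-p^{1/2}e^{-2\pi iz};p)_\infty.
\end{align*}
Both are entire and real on the real line. The first is odd, with simple
zeroes at $\Lambda$, and the second is even, with simple zeroes at
$\omega+\Lambda$. Moreover,
\begin{gather}
\theta(z+1)=-\theta(z),\qquad
\theta(z+\tau)=-e^{-\pi i(2z+\tau)}\theta(z),\label{qp}\\
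\theta'(0)=2\pi p^{1/8}(p;p)_\infty^3.\label{der}
\end{gather}
A double sign in the argument of a theta function indicates a product,
so that $\theta(a\pm b)=\theta(a+b)\theta(a-b)$. Weierstrass' addition
formula \cite[p.~451]{WW} reads
$$\theta(w\pm s)\,\theta(u\pm t)-\theta(w\pm t)\,\theta(u\pm s)
=\theta(w\pm u)\,\theta(s\pm t).$$
Adding $\omega$ to both $w$ and $u$ and using \eqref{qp}, we obtain it in
the form
\begin{equation}\label{add}
\theta_3(w\pm s)\,\theta_3(u\pm t)-\theta_3(w\pm t)\,\theta_3(u\pm s)
=\theta(w\pm u)\,\theta(s\pm t).
\end{equation}

\subsection{Higher order theta functions}

For an integer $n\geq 0$, let $\Theta_n$ be the space of even entire
functions such that
$$f(z+1)=f(z),\qquad f(z+\tau)=e^{-2\pi in(2z+\tau)}f(z).$$
It is classical that $\dim\Theta_n=n+1$. As functions of $z$, both
$\theta(a\pm z)$ and $\theta_3(a\pm z)$ belong to $\Theta_1$, whereas
$\theta(2z)$ is odd but has the quasi-periodicity of $\Theta_2$.

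Given a parameter $\eta$, define
\begin{equation}\label{K}\begin{split}
K_n(u,v)&=e^{2\pi inu}\prod_{k=0}^{n-1}
\theta\big(u\pm v+(2k-n+1)\eta+\omega\big)\\
&=p^{-n/4}\prod_{k=0}^{n-1}\theta_3\big(u\pm(v+(2k-n+1)\eta)\big).
\end{split}\end{equation}
The two expressions agree since the set of shifts $(2k-n+1)\eta$ is
symmetric about $0$. For the same reason $K_n(u,v)=K_n(v,u)$, and
$\overline{K_n(u,v)}=K_n(\bar u,\bar v)$ if $\eta$ is real or purely
imaginary. In each variable, $K_n$ belongs to $\Theta_n$.

\subsection{Invariant integration}

Consider the rectangle
$$D=\{s\in\mathbb C;\ |\operatorname{Re}s|<1/2,\
|\operatorname{Im}s|<|\tau|/2\}.$$
If $s\in D$ and $u=x+iy$ with $x,y$ real, then neither $2x+s$ nor $2iy-s$
lies in $\omega+\Lambda$. Thus,
\begin{equation}\label{nz}
\theta_3\big(u\pm(\bar u+s)\big)\neq0,\qquad u\in\mathbb C,\quad s\in D.
\end{equation}

From now on we fix an integer $N\geq0$ and assume that $(N+1)\eta\in D$.
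The real and the purely imaginary values of $\eta$ with this property form
the segments called $\mathbb R_N$ and $\mathbb I_N$ in \cite{Ro1}. For
$\eta\in\mathbb R_N\cup\mathbb I_N$, Sklyanin's scalar product on
$\Theta_N$ is
$$\langle f,g\rangle=\iint_{\mathbb C/\Lambda}
f(u)\,\overline{g(u)}\,M(u,\bar u)\,dxdy,\qquad
M(u,v)=\frac{\theta(2u)\,\theta(2v)}{K_{N+2}(u,v)}.$$
The integrand is $\Lambda$-periodic, and it is smooth by \eqref{nz}.
The denominator $K_{N+2}(u,\bar u)$ is real, non-vanishing and positive
at $u=\eta=0$, so it is positive throughout. Hence the form is positive
definite.

\section{Statement of results}\label{res}

The main result is Sklyanin's conjecture, in the precise form
\cite[Theorem 3.3]{Ro1}. Our proof works equally well for complex $\eta$.
Let
\begin{equation}\label{C}
C=\frac{2\eta\,p^{3/8}}{\theta(2(N+1)\eta)\,(p;p)_\infty^3}.
\end{equation}
Here and below, removable singularities at $\eta=0$ are filled in by
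continuity.

\begin{theorem}\label{rk}
If $(N+1)\eta\in D$, then for all $f\in\Theta_N$ and $w\in\mathbb C$,
\begin{equation}\label{rep}
\iint_{\mathbb C/\Lambda}f(u)\,K_N(w,\bar u)\,M(u,\bar u)\,dxdy=Cf(w).
\end{equation}
In particular, for $\eta\in\mathbb R_N\cup\mathbb I_N$ one has
$\langle f,K_N(\cdot,\bar w)\rangle=Cf(w)$, so the reproducing kernel of
$\Theta_N$ is $C^{-1}K_N(u,\bar w)$.
\end{theorem}

The second statement follows from the first, since
$\overline{K_N(u,\bar w)}=K_N(w,\bar u)$.

The result on biorthogonal bases requires some more notation, which is not
used in the proof of Theorem \ref{rk}. We write
\begin{gather*}
(z)_n=\prod_{j=0}^{n-1}\theta(z+2j\eta),\qquad
h_n(z;a)=(a+z)_n(a-z)_n,\\
e_k^N(z;a,b)=h_k(z;a)\,h_{N-k}(z;b),\qquad 0\leq k\leq N.
\end{gather*}
The functions $e_k^N$ belong to $\Theta_N$, and this space is preserved by
$$(\sigma f)(z)=e^{\pi iN(\omega-2z)}f(z-\omega).$$

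\begin{theorem}\label{bb}
Let $\eta\in\mathbb R_N\cup\mathbb I_N$, and write
$\bar\eta=\varepsilon\eta$ with $\varepsilon\in\{1,-1\}$. For
$a,b\in\mathbb C$, let
$$e_k(z)=e_k^N(z;a,b),\qquad
f_k(z)=\sigma e_k^N\big(z;(1-N)\eta-\varepsilon\bar b,
(1-N)\eta-\varepsilon\bar a\big).$$
Then $\langle e_k,f_l\rangle=Ce^{\pi iN(\tau-1)/2}\gamma_k\,\delta_{kl}$,
where
\begin{equation}\label{gam}
\gamma_k=\frac{(2\eta)_k}{(-2N\eta)_k}\,(a+b)_N\,
\big(a-b+2(k-N)\eta\big)_k\big(a-b+2(2k-N+1)\eta\big)_{N-k}.
\end{equation}
\end{theorem}

This is \cite[Theorem 3.4]{Ro1}, with $a=a_1-\frac12N\eta$ and
$b=a_2-\frac12N\eta$. To compare the constants, write
$[z]=\theta(2\eta z)$, $[z]_n=(2\eta z)_n$ and
$\lambda=(a-b-2N\eta)/2\eta$. The last two factors in \eqref{gam} are then
$$[\lambda+k]_k[\lambda+2k+1]_{N-k}
=\frac{[\lambda]}{[\lambda+2k]}\,
\frac{[\lambda+N+1]_k}{[\lambda]_k}\,[\lambda+1]_N.$$

\section{Proof of Sklyanin's conjecture}\label{main}

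Both sides of \eqref{rep} are continuous in $\eta$ and $w$, so we may
assume that $\eta\neq0$ and $2w\notin\Lambda$. Put $\delta=(N+1)\eta$ and
$$R(u,v)=\frac{K_{N+1}(w,v)}{K_{N+1}(u,v)}.$$
When we form $R(u,v+\eta)$ or $R(u,v-\eta)$, the products \eqref{K}
consist of the factors of $K_N$ and one additional factor. Hence, by
\eqref{add},
\begin{equation}\label{diff}\begin{split}
R(u,v+\eta)-R(u,v-\eta)
&=\frac{K_N(w,v)}{K_N(u,v)}
\left(\frac{\theta_3(w\pm(v+\delta))}{\theta_3(u\pm(v+\delta))}
-\frac{\theta_3(w\pm(v-\delta))}{\theta_3(u\pm(v-\delta))}\right)\\
&=p^{-1/2}\,\theta(2\delta)\,\theta(w\pm u)\,\theta(2v)\,
\frac{K_N(w,v)}{K_{N+2}(u,v)}.
\end{split}\end{equation}

Now let
$$\psi(u)=\frac{f(u)\,\theta(2u)}{\theta(w\pm u)},\qquad
P(u)=\int_{-\eta}^{\eta}R(u,\bar u+t)\,dt,$$
where we integrate along the line segment. For $t$ on this segment and
$0\leq k\leq N$, the point $t+(2k-N)\eta$ lies between $-\delta$ and
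$\delta$, and hence in $D$. By \eqref{nz}, the denominator
$K_{N+1}(u,\bar u+t)$ never vanishes, so $P$ is smooth on $\mathbb C$.
Differentiating under the integral sign gives
$$\frac{\partial P}{\partial\bar u}
=\int_{-\eta}^{\eta}\frac{\partial}{\partial t}R(u,\bar u+t)\,dt
=R(u,\bar u+\eta)-R(u,\bar u-\eta).$$
Thus, \eqref{diff} says that
\begin{equation}\label{exact}
\psi(u)\,\frac{\partial P}{\partial\bar u}
=p^{-1/2}\,\theta(2\delta)\,f(u)\,K_N(w,\bar u)\,M(u,\bar u).
\end{equation}

The function $\psi$ has the quasi-periodicity of $\Theta_{N+1}$, so
$\psi(u)R(u,v)$ is elliptic in both $u$ and $v$. It follows that $\psi P$
is a function on the torus $\mathbb C/\Lambda$. Its only possible
singularities are at $w$ and $-w$, where $\psi$ has at most simple poles
and
$$\operatorname*{Res}_{u=w}\psi=\operatorname*{Res}_{u=-w}\psi
=-\frac{f(w)}{\theta'(0)}.$$
Since $R(w,v)=R(-w,v)=1$, we also have $P(w)=P(-w)=2\eta$.

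Away from these two points,
$d(\psi P\,du)=2i\,\psi\,(\partial P/\partial\bar u)\,dx\wedge dy$. We
apply Stokes' theorem to the torus with small discs around $w$ and $-w$
removed. The boundary circles are oriented clockwise, so letting their
radii tend to zero gives
$$\iint_{\mathbb C/\Lambda}\psi\,\frac{\partial P}{\partial\bar u}\,dxdy
=-\pi\sum_{z\in\{w,-w\}}P(z)\operatorname*{Res}_{u=z}\psi
=\frac{4\pi\eta}{\theta'(0)}\,f(w).$$
By \eqref{exact}, this is \eqref{rep} with
$C=4\pi\eta\,p^{1/2}/\big(\theta'(0)\,\theta(2\delta)\big)$, which equals
\eqref{C} by \eqref{der}. Theorem \ref{rk} is proved. \qed

\section{Biorthogonality}\label{bio}

We turn to Theorem \ref{bb}. By continuity, we may assume that
$\eta\neq0$ and that $a$ and $b$ are generic. Note that then
$2j\eta\notin\Lambda$ for $1\leq j\leq N$. Let
$$L(u,v)=h_N\big(u;v+(1-N)\eta\big),\qquad
g_k(v)=e_k^N\big(v;(1-N)\eta-b,(1-N)\eta-a\big).$$
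Since $L(u,v)=(-1)^NL(v,u)$, the function $L$ is in $\Theta_N$ in each
variable. We will show that $(e_k)_{k=0}^N$ is a basis for $\Theta_N$ and
that
\begin{equation}\label{exp}
L(u,v)=\sum_{k=0}^N\frac{e_k(u)\,g_k(v)}{\gamma_k}.
\end{equation}

Let us first see that this implies the theorem. From the definitions,
using $\bar\omega=1-\omega$, we have
$$K_N(w,v)=e^{2\pi iNv}L(w,v+\omega),\qquad
\overline{f_l(u)}
=e^{\pi iN(\tau-1)/2}\,e^{2\pi iN\bar u}\,g_l(\bar u+\omega).$$
Hence \eqref{exp} gives
$$K_N(w,\bar u)=e^{-\pi iN(\tau-1)/2}
\sum_{l=0}^N\frac{e_l(w)\,\overline{f_l(u)}}{\gamma_l}.$$
Inserting this in \eqref{rep} with $f=e_k$ and comparing the coefficients
of $e_l(w)$ yields Theorem \ref{bb}.

To prove \eqref{exp}, put
$$u_j=a+2j\eta,\qquad v_j=a+(N-1-2j)\eta.$$
Then $e_k(u_j)=0$ for $j<k$, while $e_k(u_k)\neq0$. This triangularity
shows that the $e_k$ form a basis. It also shows that if an element of
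$\Theta_N$ vanishes at $u_0,\dots,u_k$, then its coefficient of $e_k$ is
zero.

Write $L(u,v)=\sum_ke_k(u)\phi_k(v)$, where $\phi_k\in\Theta_N$. The
function $L(u,v_j)=h_N(u;a-2j\eta)$ vanishes at $u=u_0,\dots,u_{N-1-j}$,
and therefore
$$\phi_k\big(a+(N-1-2j)\eta\big)=0,\qquad 0\leq j<N-k.$$
By the symmetry $(a,k)\leftrightarrow(b,N-k)$, we also have
$$\phi_k\big(b+(N-1-2j)\eta\big)=0,\qquad 0\leq j<k.$$
Modulo $\Lambda$, these points and their negatives are exactly the zeroes
of $g_k$, all of which are simple. Thus $\phi_k/g_k$ is an entire elliptic
function, and so $\phi_k=c_kg_k$ for a constant $c_k$. It remains to check
that $c_k=1/\gamma_k$.

\section{Norm computation}\label{norm}

Let $m=N-k$. We have $e_j(u_k)=0$ for $j>k$ and $g_j(v_m)=0$ for $j<k$.
Only one term of the expansion survives at $(u_k,v_m)$, so
$$L(u_k,v_m)=c_k\,e_k(u_k)\,g_k(v_m).$$
Using the reversal formula $(z)_n=(-1)^n(-z-2(n-1)\eta)_n$, we find
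\begin{align*}
L(u_k,v_m)&=h_k(u_k;a)\,\big(2a+2(k-m)\eta\big)_m\,(-2N\eta)_m,\\
e_k(u_k)&=(-1)^m\,h_k(u_k;a)\,(a+b+2k\eta)_m\,
\big(a-b+2(k-m+1)\eta\big)_m,\\
g_k(v_m)&=(-1)^N\,(a-b-2m\eta)_k\,(a+b)_k\,(-2m\eta)_m\,
\big(2a+2(k-m)\eta\big)_m.
\end{align*}
All three values are non-zero, and
$$\frac1{c_k}=(-1)^k\,\frac{(-2m\eta)_m}{(-2N\eta)_m}\,(a+b)_N\,
(a-b-2m\eta)_k\,\big(a-b+2(k-m+1)\eta\big)_m.$$
Splitting the product $(-2N\eta)_N$ in two ways gives
$$(-2N\eta)_k\,(-2m\eta)_m=(-2N\eta)_m\,(-2k\eta)_k
=(-1)^k\,(-2N\eta)_m\,(2\eta)_k.$$
Hence $1/c_k=\gamma_k$. This proves \eqref{exp}, and with it Theorem
\ref{bb}. \qed

\section{Elliptic hypergeometric series and integrals}\label{hyp}

The expansion \eqref{exp} is not new. It is the Frenkel--Turaev summation
\cite{FT}, written as an elliptic binomial theorem as in \cite{Ro2}.
Rosengren pointed out in \cite[Section 9]{Ro1} that this summation allows
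one to pass from Theorem \ref{rk} to Theorem \ref{bb}. We have followed
that route, and included a proof of \eqref{exp} to keep the note
self-contained. Determining the coefficients from their zeroes is a
standard interpolation argument, in the spirit of \cite{R}.

If we take $f=K_N(\cdot,z)$ in \eqref{rep}, we obtain
$$\iint_{\mathbb C/\Lambda}
\frac{\theta(2u)\,\theta(2\bar u)\,K_N(w,\bar u)\,K_N(u,z)}
{K_{N+2}(u,\bar u)}\,dxdy=CK_N(w,z),\qquad (N+1)\eta\in D.$$
This is the elliptic hypergeometric double integral of
\cite[Section 10]{Ro1}. Section \ref{main} evaluates it directly on the
whole rectangle of parameters, with no need for analytic continuation in
$\eta$.

\end{document}
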